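\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\DD}{D^\vee_\Delta}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fL}{\mathfrak{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{que}{Question}

\begin{document}
\title{Exactness and full faithfulness of the multivariable Montr\'eal functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
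Let $G$ be a split reductive group over $\Qp$ with connected centre, and let $\DD$ be Z\'abr\'adi's functor from smooth mod $p^h$ representations of $G$ to multivariable \'etale $(\varphi,\Gamma)$-modules. We prove that $\DD$ is exact and fully faithful on the category of all finite length representations none of whose Jordan--H\"older factors it kills. No larger Serre category of finite length representations has this property. More generally, $\DD$ is exact, and fully faithful modulo its kernel, on the representations built from parabolic inductions from Levi subgroups of type $A_1\times\dots\times A_1$. In contrast, it is not exact on admissible representations of finite length as soon as the Dynkin diagram has a simple edge. For $\GL_n(\Qp)$ it is exact on these if and only if $n\leq2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

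Colmez's Montr\'eal functor \cite{C} is exact on smooth finite length representations of $\GL_2(\Qp)$ with a central character. It is fully faithful modulo the finite representations (see \cite{PT}). These two properties allow one to carry extensions and deformations over to the Galois side.

For split groups with connected centre, Breuil \cite{B} defined a generalization of this functor. He proved it exact on the category $SP_A$ of finite length representations whose constituents are subquotients of principal series. Z\'abr\'adi \cite{Z} introduced a variant $\DD$ with one variable for each simple root. He showed that it is exact on $SP_A$ and fully faithful on the subcategory $SP_A^0$ of successive extensions of irreducible principal series.

The closest later work is that of Jakov\'ac and Z\'abr\'adi \cite{JZ} on $\GL_n(\Qp)$. They prove that $\DD$ takes finitely generated values on finite length representations, and that it sends the irreducible representations it does not kill to pairwise distinct irreducible objects. They also prove that it is fully faithful on the quotient of $SP_A$ by its kernel. Marquis \cite{Ma} studies $\DD$ on the conjectural representations of \cite{BHHMS}. The exactness and full faithfulness theorems of \cite{B,Z,JZ} all concern constituents of principal series. The aim of this paper is to find out how far they extend.

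\subsection{Notations}

Let $o$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $\kappa$, and put $A=o/\varpi^h$. Representations are smooth and $A$-linear. \emph{Enlarging $\kappa$} means replacing $A$ by a finite unramified extension. All our functors commute with this operation.

Let $G=\mathbf G(\Qp)$, where $\mathbf G$ is split connected reductive over $\Zp$ with connected centre. Write $Z$ for the centre, $B=TN$ for a Borel subgroup, and $\Delta\subseteq\Phi^+$ for the simple and the positive roots. Put $N_0=\mathbf N(\Zp)=\prod_{\delta\in\Phi^+}N_{\delta,0}$, and let $n_\delta$ be a topological generator of $N_{\delta,0}$. Choose cocharacters $\lambda_\alpha$ dual to the simple roots and put
\[
t_\alpha=\lambda_\alpha(p),\qquad s=\prod_{\alpha\in\Delta}t_\alpha,\qquad T_+=Z\times\prod_{\alpha\in\Delta}\lambda_\alpha(\Zp\setminus\{0\}),\qquad B_+=N_0T_+ .
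\]
Let $T_0$ be the group of units of $T_+$. A left superscript $t$ denotes conjugation by $t$. We set
\[
H=\prod_{\delta\in\Phi^+\setminus\Delta}N_{\delta,0},\qquad N_\Delta=N_0/H,\qquad \Lambda=A[[N_\Delta]]=A[[X_\alpha\mid\alpha\in\Delta]],
\]
where $X_\alpha=n_\alpha-1$. Put $X_\Delta=\prod_\alpha X_\alpha$.

An \emph{$F$-module} is a smooth representation $M$ of the monoid $N_\Delta\rtimes T_+$. We write $F_t$ for the action of $t$ and put $F_\alpha=F_{t_\alpha}$. Thus $M$ is a module over the skew polynomial ring $R=\Lambda[F_\alpha\mid\alpha\in\Delta]$. It is \emph{admissible} if its Pontryagin dual $M^\vee$ is finitely generated over $\Lambda$. It is then artinian. In the case of one variable (the group $\PGL_2$) we drop the index $\alpha$.

If $W$ is a representation of $B_+$, then $W^H$ is an $F$-module via $F_t=\Tr_{H/{}^tH}\circ t$. With corestriction in place of the trace, all the $H^i(H,W)$ are $F$-modules, compatibly with long exact sequences (cf.\ \cite{E2}). By definition
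\[
\DD(\pi)=\varprojlim_M M^\vee[1/X_\Delta],
\]
where $M$ runs over the admissible $F$-submodules of $\pi^H$ that are finitely generated over $R$. The category of finitely generated \'etale $T_+$-modules over $\Lambda[1/X_\Delta]$ is denoted by $\mathcal D^{et}$.

For $I\subseteq\Delta$ let $P_I=L_IU_I$ be the standard parabolic subgroup, $P_I^-$ its opposite, $Z_I$ the centre of $L_I$, and $U_{I,0}=U_I\cap N_0$. We call $I$ \emph{orthogonal} if no two of its elements are joined in the Dynkin diagram.

\subsection{Description of the results}

Let $\cS_A$ be the category of finite length representations of $G$ each of whose Jordan--H\"older factors is a subquotient of some $\Ind_{P_I^-}^G\sigma$, with $I$ orthogonal and $\sigma$ irreducible admissible. These induced representations are admissible and have finite length \cite{Abe}. The category $SP_A$ is obtained by allowing only $I=\emptyset$. Let $\cK_A\subseteq\cS_A$ consist of the objects killed by $\DD$.

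\begin{thma}\label{A}
\begin{enumerate}
\item[(i)] $\DD$ is exact on every short exact sequence of smooth representations of $G$ whose first term lies in $\cS_A$. Its values on $\cS_A$ are finitely generated.
\item[(ii)] The induced contravariant functor $\cS_A/\cK_A\to\mathcal D^{et}$ is fully faithful. Its essential image is closed under subquotients.
\end{enumerate}
\end{thma}

This controls the functor on all representations $\pi$ of finite length, admissible or not. Write $\pi^{\cS}$ for the largest subrepresentation of $\pi$ lying in $\cS_A$.

\begin{thma}\label{B}
If $\pi$ and $\pi'$ have finite length, then $\DD(\pi)=\DD(\pi^{\cS})$ and
\[
\Hom_{\mathcal D^{et}}(\DD(\pi'),\DD(\pi))=\Hom_{\cS_A/\cK_A}(\pi^{\cS},\pi'^{\cS}).
\]
The functor $\DD$ is exact and fully faithful on the category of all finite length representations none of whose Jordan--H\"older factors it kills.
\end{thma}

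The last assertion is optimal, since this category contains every Serre category of finite length representations on which $\DD$ is faithful. One would like exactness to hold on all admissible representations of finite length. This turns out to be false.

\begin{thma}\label{C}
If the Dynkin diagram of $G$ has no edge, then $\DD$ is exact on admissible representations of finite length. If it has a simple edge, then $\DD$ is not exact on them. For $G=\GL_3(\Qp)$, any $p$ and $\kappa$ large enough, there is an exact sequence
\[
0\to\tau\to\mathcal E\to Y\to0,\qquad \DD(\mathcal E)=0,\quad \DD(Y)\neq0,
\]
where $\tau$ and $Y$ are irreducible admissible, $\tau$ is supersingular, and $Y$ is parabolically induced.
\end{thma}

Theorem \ref{C} leaves open only the groups whose simple factors are all of type $A_1$, $B_2$ or $G_2$, and not all of type $A_1$. We have not been able to decide these cases.

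In section \ref{s2} we show that locally admissible $F$-modules are closed under extensions. This extends the finite presentation arguments of Emerton \cite{Ec} and of \cite[\S3.3]{Z}. Section \ref{s3} deduces exactness from the cohomology of Bruhat cells, in the spirit of \cite{B}. In section \ref{s4} we use two identities between the operators $F_\alpha$ to compute $\DD$ on the subrepresentation generated by an $F$-module. Full faithfulness follows without the equivariant sheaves of \cite{Z,JZ}. Section \ref{s5} proves Theorem \ref{C}, using automorphic forms on a definite unitary group and derived Jacquet modules.

\section{Admissible $F$-modules}\label{s2}

\subsection{Known results}

We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[\S2]{Z} The category $\mathcal D^{et}$ is abelian. The generic length (the length after localizing at the prime $(\varpi)$) is additive on it and vanishes only on $0$. If $M$ is an admissible $F$-module that is finitely generated over $R$, then $M^\vee[1/X_\Delta]$ lies in $\mathcal D^{et}$, and its operator $\psi_t$ is induced by the transpose of $F_t$.
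\end{enumerate}
We write $r(M)$ for the generic length of $M^\vee[1/X_\Delta]$, and $r(\pi)$ for the supremum of $r(M)$ over such $M\subseteq\pi^H$. If $r(\pi)$ is finite, then $\DD(\pi)=M^\vee[1/X_\Delta]$ for some $M$.
\begin{enumerate}
\item[(F2)] \cite[Thms.\ A and B]{Z} An exact sequence $0\to\pi_1\to\pi_2\to\pi_3$ gives an exact sequence $\DD(\pi_3)\to\DD(\pi_2)\to\DD(\pi_1)\to0$. For any $I$ and any admissible representation $\sigma$ of $L_I$, the object $\DD(\Ind_{P_I^-}^G\sigma)$ is the base change of $D_I^\vee(\sigma)$. In particular $r(\Ind_{P_I^-}^G\sigma)=r(\sigma)$.

\item[(F3)] \cite[II.4, II.5]{Mira} An \'etale $(\varphi,\Gamma)$-module $D$ over $\kappa((X))$ has a smallest $\psi$-stable lattice $D^\natural$, and a largest lattice $D^\sharp$ with $\psi(D^\sharp)=D^\sharp$. Both are $\Gamma$-stable, and $\psi(D^\natural)=D^\natural$. They coincide if $D$ is absolutely irreducible of rank at least $2$. If $D$ has rank $1$, then $D^\natural=\kappa[[X]]e$ for an eigenvector $e$ of $\varphi$ and $\Gamma$, and $D^\sharp=X^{-1}D^\natural$.

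\item[(F4)] \cite{BL,B03,C,Ec} An irreducible $\overline\kappa$-representation of $\GL_2(\Qp)$ with a central character is admissible and defined over a finite field. It is a union of admissible $F$-submodules, where $F=\mathrm{diag}(p,1)$. We have $r=0$ for characters, $r=2$ for supersingular representations, and $r=1$ otherwise.

\item[(F5)] \cite[Thm.\ 1.1]{P1} A supersingular representation of $\GL_2(\Qp)$ is irreducible under the Borel subgroup. Every Borel-equivariant map from it to a smooth representation of $\GL_2(\Qp)$ is $\GL_2(\Qp)$-equivariant.

\item[(F6)] Let $V$ be a simple module over a $\kappa$-algebra, with endomorphism ring $\kappa$. Then $V\otimes\Hom(V,W)\to W$ is injective for every module $W$. For a vector space $U$, the submodules of $V\otimes U$ are the $V\otimes U'$ with $U'\subseteq U$.
\end{enumerate}

\subsection{Simple modules and extensions}

Call an $F$-module \emph{split} if $Z$ acts on it by a character and it has the form $E=\bigotimes_{\alpha\in\Delta}E_\alpha$, where $E_\alpha$ is an absolutely simple admissible $F$-module over $\kappa$ in the variable $\alpha$. The factors are determined by $E$, and $r(E)=\prod_\alpha r(E_\alpha)$.

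\begin{lem}\label{simple}
Let $E$ be a simple admissible $F$-module.
\begin{enumerate}
\item[(i)] After enlarging $\kappa$, it is a direct sum of split modules.
\item[(ii)] It is finitely presented over $R$.
\item[(iii)] Suppose there is one variable and $E$ is absolutely simple. Then either $E$ is a line killed by $X$, or $E^\vee=D^\natural$ for an absolutely irreducible $D$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\varpi E=0$, and the finite set $E^{N_\Delta}$ generates $E$ over $R$.

(i) The endomorphism ring of $E$ is a finite field. Enlarging $\kappa$ and passing to a summand, we may assume that it is $\kappa$. Then $Z$ acts by a character. The invariants of $\prod_{\beta\neq\alpha}N_{\beta,0}$ form a nonzero admissible $F$-module in the variable $\alpha$. It has a simple submodule $E_\alpha$, which we may assume to be absolutely simple. By (F6), $E=E_\alpha\otimes\Hom(E_\alpha,E)$. The second factor is simple and admissible in the remaining variables, and we conclude by induction.

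(ii) The case of one variable is due to Emerton \cite{Ec}; here is a proof. By (F1) the map
\begin{equation}\label{mu}
\mu\colon E^{\oplus p}\to E,\qquad (m_i)_{0\leq i<p}\mapsto\sum_i n^iFm_i
\end{equation}
has finite kernel. Put $R_1=\kappa[[X]][F]$ and let $Q$ be the kernel of a surjection $R_1^e\to E$. Each element of $R_1^e$ is uniquely of the form $c+\sum_in^iFx_i$ with $c\in\kappa[[X]]^e$ and $x_i\in R_1^e$. Put $Q'=\sum_in^iFQ$. The map $Q/Q'\to\kappa[[X]]^e$ given by $c$ has kernel embedded in $\Ker\mu$. Hence $Q/Q'$ is finitely generated over $\kappa[[X]]$. So $Q=Q_d+Q'$ for some $d$, where $Q_d$ consists of the elements of degree at most $d$ in $F$. Induction on the degree gives $Q=R_1Q_d$, and $Q_d$ is finitely generated over $\kappa[[X]]$.

A split module is therefore finitely presented over $\bigotimes_\alpha\kappa[[X_\alpha]][F_\alpha]$. Being smooth, it is unchanged by extension of scalars to $R/\varpi$. So it is finitely presented over $R$. The general case follows from (i).

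(iii) $XE$ is a submodule. If it is zero, then $E$ is finite and all the operators commute, so $E$ is a line. Otherwise $E^\vee$ is a lattice in $D=E^\vee[1/X]$ with no proper nonzero submodule stable under $\psi$ and $\Gamma$. It therefore equals $D^\natural$ and lies in every nonzero subobject of $D$. The same holds after enlarging $\kappa$.
\end{proof}

Call an $F$-module \emph{locally admissible} if it is a union of admissible submodules of finite length.

\begin{pro}\label{serre}
Locally admissible $F$-modules are closed under subquotients, filtered colimits and extensions. Every admissible $F$-module is locally admissible.
\end{pro}
\begin{proof}
Subquotients and colimits are clear. Let $0\to M'\to M\to M''\to0$ be exact with $M'$ and $M''$ locally admissible, and let $m\in M$. The $T_0$-orbits in $M'$ and $M''$ are finite. Let $T'\leq T_0$ be the stabilizer of the image of $m$. It is generated by the open stabilizer of $m$ and finitely many elements $g_i$. The $(g_i-1)m$ lie in a finite $T_0$-stable subgroup $C\subseteq M'$, so $T'm\subseteq m+C$. Thus $T_0m$ is finite, and the $F$-module $M_0$ generated by $m$ is finitely generated over $R$.

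The image of $M_0$ in $M''$ is admissible of finite length, hence finitely presented by Lemma \ref{simple}. So $M_0\cap M'$ is finitely generated over $R$, and therefore admissible of finite length. The same then holds for $M_0$.

Now let $M$ be admissible, with largest locally admissible submodule $M'$. If $M/M'$ were nonzero, it would have a simple submodule. Its preimage would contradict the maximality of $M'$.
\end{proof}

Thus the modules in the definition of $\DD$ are exactly the admissible submodules of finite length. We call an admissible module $M$ of finite length \emph{divisible} if $X_\Delta M=M$, that is, if $M^\vee$ embeds in $M^\vee[1/X_\Delta]$. Quotients of divisible modules are divisible. A nonzero divisible module has $r>0$ by (F1).

For any admissible $M$ of finite length, the $F$-submodules $X_\Delta^kM$ stabilize. Their limit is divisible and has the same localized dual as $M$. So $\DD$ can be computed with divisible modules only.

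We call a locally admissible module \emph{degenerate} if all its simple subquotients have $r=0$. By Proposition \ref{serre}, this class is closed under subquotients, filtered colimits and extensions.

\section{Exactness of $\DD$ on the category $\cS_A$}\label{s3}

\subsection{Levi subgroups of type $A_1\times\dots\times A_1$}

Let $I$ be orthogonal. For $\alpha\in I$, the root homomorphism from $\mathrm{SL}_2$ extends to $\iota_\alpha\colon\GL_2(\Qp)\to L_I$ by $\mathrm{diag}(x,1)\mapsto\lambda_\alpha(x)$. The $\iota_\alpha$ send scalars into $Z_I$. Their images commute, and together with $Z_I$ they generate $L_I$.

Call a representation of $L_I$ \emph{split} if $Z_I$ acts by a character and it has the form $\sigma=\bigotimes_{\alpha\in I}\sigma_\alpha$, with each $\sigma_\alpha$ an absolutely irreducible admissible representation of $\GL_2(\Qp)$. After enlarging $\kappa$, an irreducible admissible representation of $L_I$ is a direct sum of split ones. This is proved like Lemma \ref{simple}(i), using invariants under open pro-$p$ subgroups.

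By (F4), a split $\sigma$ is the directed union of the subspaces $V=\bigotimes_\alpha V_\alpha$, where $V_\alpha\subseteq\sigma_\alpha$ is an admissible $F$-submodule of finite length. So (F2) gives
\begin{equation}\label{rank}
r(\Ind_{P_I^-}^G\sigma)=\prod_{\alpha\in I}r(\sigma_\alpha).
\end{equation}

\subsection{The cohomology of Bruhat cells}

If $W$ is an admissible representation of $N_0$ over $\kappa$, then $H^i(H,W)$ is admissible for $N_\Delta$. Indeed, its dual is $\mathrm{Tor}_i^{\kappa[[N_0]]}(\kappa[[N_\Delta]],W^\vee)$, and $\kappa[[N_0]]$ is noetherian.

\begin{lem}\label{small}
Let $W$ be as above, and suppose that a power of $X_\Delta$ kills $W^H$. Then for every subquotient $W'$ of $W$ and every $i$, a power of $X_\Delta$ kills $H^i(H,W')$.
\end{lem}
\begin{proof}
Ordering the roots by height gives a chain of subgroups of $H$, normal in $N_0$, whose successive quotients are central and isomorphic to $\Zp$. We use induction on its length, allowing quotients of $(N_0,H)$ by members of the chain. The case $H=1$ is clear. By the long exact sequence it suffices to treat subrepresentations. These inherit the hypothesis, so we may take $W'=W$.

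Let $q$ generate the first member $H_1$ of the chain, and put $x=q-1$. The cohomology groups of $H_1$ with values in $W$ are $W[x]$ and $W/xW$. As $W$ is artinian, $x^kW=x^{2k}W$ for some $k\geq1$, whence $W=W[x^k]+x^kW$. Thus $W/xW$ is a quotient of $W[x^k]$, and so has a finite filtration by subquotients of $W[x]$. Apply the induction hypothesis to the representation $W[x]$ of $N_0/H_1$, and use the Hochschild--Serre spectral sequence.
\end{proof}

\begin{pro}\label{coh}
If $\pi$ lies in $\cS_A$, then $\pi^H$ is locally admissible and $H^1(H,\pi)$ is degenerate.
\end{pro}
\begin{proof}
The assertion makes sense for representations of $B$, and it is stable under extensions by Proposition \ref{serre}. Let $I$ be orthogonal, $\sigma$ split and $P^-=P_I^-$. The $B$-representation $\Ind_{P^-}^G\sigma$ has a finite filtration with graded pieces
\[
\mathcal C_w=\text{c-}\Ind_{P^-}^{P^-wN}\sigma .
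\]
Here $w\in\mathbf G(\Zp)$ runs over representatives of the Weyl group elements with $w^{-1}(I)\subseteq\Phi^+$. After enlarging $\kappa$, it suffices to treat a $B$-subquotient $\rho$ of some $\mathcal C_w$.

\emph{Step 1: All $H^i(H,\rho)$ are locally admissible.} For $V=\bigotimes V_\alpha\subseteq\sigma$ as above, let $W(V)$ consist of the $f\in\mathcal C_w$ supported in $P^-wN_0$ with $f(wN_0)\subseteq V$. This space is $N_0$-stable. The image of $P^-\cap wN_0w^{-1}$ in $L_I$ is $N_0\cap L_I$. Evaluation at $w$ therefore embeds $W(V)^{N_0}$ in the finite space $V^{N_0\cap L_I}$, so $W(V)$ is admissible.

Let $t\in T_+$ and $f\in W(V)$. Then $tf$ is supported in $P^-w\,{}^tN_0$. If $wu=bw\,{}^tu'$ with $u,u'\in N_0$ and $b\in P^-$, then $b\in wN_0w^{-1}$ and
\[
(tf)(wu)=b\,(wtw^{-1})f(wu')\in V .
\]
Here $wtw^{-1}$ preserves $V$ because $w^{-1}(I)\subseteq\Phi^+$. So $W(V)$ is $B_+$-stable.

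It follows that the spaces $W=s^{-k}W(V)$ are $B_+$-stable and $N_0$-admissible, and $\mathcal C_w$ is their directed union. Thus $\rho$ is a directed union of $B_+$-subquotients of such $W$. Cohomology commutes with this union, and Proposition \ref{serre} applies.

\emph{Step 2: The case $w\neq1$.} Choose $\alpha\in\Delta$ with $w\alpha<0$. Then $w\alpha\notin-I$, so $wN_{\alpha,0}w^{-1}$ lies in the unipotent radical of $P^-$. The functions in $W=s^{-k}W(V)$ are supported in $P^-wC$, where $C=s^{-k}N_0s^k$ is compact. For $m$ large, $u=n_\alpha^{p^m}$ satisfies $v^{-1}u^{-1}vu\in H$ for all $v\in C$. For $f\in W^H$ and $v\in C$ we obtain
\[
f(wvu)=f(wu^{-1}vu)=f(wv).
\]
So $X_\alpha^{p^m}=u-1$ kills $W^H$. By Lemma \ref{small}, $H^1(H,\rho)$ is degenerate.

\emph{Step 3: The case $w=1$.} We have $\mathcal C_1=C_c^\infty(U_I,\kappa)\otimes\sigma$, and up to a twist $U_IZ_I$ acts through the first factor. This factor is absolutely irreducible. Indeed, a nonzero function is supported in ${}^zU_{I,0}$ for some $z\in Z_I$. The representation of this pro-$p$ group that it generates contains a nonzero invariant function, hence the characteristic function of the group. The latter generates everything.

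By (F6), $\rho|_{U_I}$ is a direct sum of copies of $C_c^\infty(U_I,\kappa)$. Since $I$ is orthogonal, $H\subseteq U_{I,0}$. Hence $H^1(H,\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $0\to\pi_1\to\pi_2\to\pi_3\to0$ be exact with $\pi_1\in\cS_A$, and let $M_3\subseteq\pi_3^H$ be divisible. Its image in $H^1(H,\pi_1)$ is divisible and degenerate, hence zero. The preimage of $M_3$ in $\pi_2^H$ is thus an extension of $M_3$ by $\pi_1^H$. It is locally admissible by Propositions \ref{serre} and \ref{coh}. So some admissible $M_2\subseteq\pi_2^H$ of finite length maps onto $M_3$, and $M_3^\vee[1/X_\Delta]$ embeds in $M_2^\vee[1/X_\Delta]$.

Hence $\DD(\pi_3)\to\DD(\pi_2)$ is injective, and (F2) gives exactness. Finite generation on $\cS_A$ follows from exactness and \eqref{rank}.
\end{proof}

\section{The fully faithful property}\label{s4}

\subsection{Two identities between the operators $F_\alpha$}

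The element $y$ in the next lemma, which contracts $H$ and centralizes $N_{\alpha,0}$, is also used in \cite{JZ}.

\begin{lem}\label{identities}
Let $\pi$ be a representation of $B$ over $\kappa$.
\begin{enumerate}
\item[(i)] Let $\alpha\in\Delta$, and let $y$ be a large power of $\prod_{\beta\neq\alpha}t_\beta$. Then $\Ker F_\alpha\subseteq\Ker F_y$ on $\pi^H$.
\item[(ii)] Let $\alpha,\beta\in\Delta$ be joined by an edge. Suppose that $m_{ij}\in\pi^H$ $(0\leq i,j<p)$ satisfy
\[
\sum_in_\alpha^iF_\alpha m_{ij}=0\ \text{ for all }j,\qquad \sum_jn_\beta^jF_\beta m_{ij}=0\ \text{ for all }i.
\]
Then $\sum_{i,j}ij\,n_\alpha^in_\beta^jF_\alpha F_\beta m_{ij}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Every non-simple positive root involves a simple root other than $\alpha$. So we may assume that ${}^yH\subseteq{}^{t_\alpha}H$. Transitivity of traces gives
\[
t_\alpha F_ym=\Tr_{{}^{t_\alpha}H/{}^{t_\alpha y}H}(t_\alpha ym)=\Tr_{{}^{t_\alpha}H/{}^yH}(yF_\alpha m),
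\]
and $t_\alpha$ is injective on $\pi$.

(ii) Let $H'\subset H$ be obtained by omitting the root $\alpha+\beta$. It is normal in $N_0$. In $N_0/H'$ we have $n_\alpha n_\beta=qn_\beta n_\alpha$ with $q$ central. Since $\beta-\alpha$ is not a root, the structure constant for $(\alpha,\beta)$ is $\pm1$, so $q$ topologically generates $H/H'$. Put $x=q-1$.

Let $F'_t=\Tr_{H'/{}^tH'}\circ t$ act on $\pi^{H'}$, and put $F'=F'_\alpha F'_\beta$. We have $F'_\alpha x=x^pF'_\alpha$, and likewise for $\beta$. Since $1+q+\dots+q^{p-1}=x^{p-1}$, we have on $\pi^H$
\[
F_\alpha=x^{p-1}F'_\alpha,\qquad F_\beta=x^{p-1}F'_\beta,\qquad F_\alpha F_\beta=x^{p^2-1}F',\qquad x^{p^2}F'=0 .
\]
Apply $n_\beta^jF'_\beta$ to the first hypothesis and sum over $j$. Apply $n_\alpha^iF'_\alpha$ to the second and sum over $i$. This gives
\[
x^{p^2-p}\sum_{i,j}n_\beta^jn_\alpha^iF'm_{ij}=0=x^{p^2-p}\sum_{i,j}n_\alpha^in_\beta^jF'm_{ij}.
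\]
Subtracting and multiplying by $x^{p-2}$, we get $\sum_{i,j}x^{p^2-2}(q^{ij}-1)n_\beta^jn_\alpha^iF'm_{ij}=0$. As $q^{ij}-1\equiv ijx\pmod{x^2}$, this is the assertion.
\end{proof}

For a split $F$-module $E$, put $I(E)=\{\alpha\in\Delta\mid r(E_\alpha)\neq1\}$.

\begin{pro}\label{orth}
Let $\pi$ be a representation of $B$, and let $M\subseteq\pi^H$ be minimal among the nonzero divisible submodules. Assume that all simple subquotients $E'$ of $M$ are split. Then all the sets $I(E')$ are orthogonal.
\end{pro}
\begin{proof}
By minimality $\varpi M=0$, so we may assume that $A=\kappa$. Also by minimality, every proper submodule of $M$ has $r=0$. Let $E=\bigotimes E_\alpha$ be a simple quotient of $M$. Then
\[
E^\vee\subseteq M^\vee\subseteq D:=E^\vee[1/X_\Delta],
\]
and $E_\alpha^\vee=D_\alpha^\natural$ with $D_\alpha$ absolutely irreducible, by Lemma \ref{simple}(iii).

For lattices $\fL_\alpha\subset D_\alpha$, put $\boxtimes\fL_\alpha=(\bigotimes\fL_\alpha^\vee)^\vee$. This is a free $\Lambda$-module. The module $D$ is the union of these, and $\varphi_{t_\alpha}$, $\psi_{t_\alpha}$ act on it through the factor $\alpha$.

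\emph{Step 1: $M$ is a quotient of $\bigotimes M_\alpha^\sharp$, where $M_\alpha^\sharp=(D_\alpha^\sharp)^\vee$.} Fix $\alpha$. For a lattice $\fL\subset D_\alpha$, let $D(\fL)$ be the union of the $\boxtimes\fL_\beta$ with $\fL_\alpha=\fL$. Suppose that $M^\vee\subseteq D(\fL)$. Dualizing Lemma \ref{identities}(i) gives
\[
\psi_y(M^\vee)\subseteq\psi_{t_\alpha}(M^\vee)\subseteq D(\psi\fL).
\]
Any $d\in M^\vee$ equals $\sum_{u\in N_\Delta/{}^yN_\Delta}u\varphi_y\psi_y(u^{-1}d)$. Since $D(\psi\fL)$ is stable under $N_\Delta$ and $\varphi_y$, we obtain $M^\vee\subseteq D(\psi\fL)$.

Start with the $\psi$-stable lattice $\fL=X^{-c}D_\alpha^\natural$ for large $c$. The lattices $\psi^k\fL$ decrease and contain $D_\alpha^\natural$, so they stabilize inside $D_\alpha^\sharp$. Hence $M^\vee\subseteq\bigcap_\alpha D(D_\alpha^\sharp)=\boxtimes D_\alpha^\sharp$, as required.

\emph{Step 2: There are $m_i\in M_\alpha^\sharp$ with $\sum_in^iFm_i=0$ and $v_\alpha:=\sum_ii\,n^iFm_i\neq0$.} Suppose not. Then the kernel of the map $\mu$ of \eqref{mu} for $M_\alpha^\sharp$ is stable under $(m_i)\mapsto(im_i)$. It is thus the sum of its intersections with the $p$ summands. These are zero, since $\psi$ is onto $D_\alpha^\sharp$ and so $F$ is injective.

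Dually, $d\mapsto(\psi(n^{-i}d))_i$ maps $D_\alpha^\sharp$ onto $(D_\alpha^\sharp)^{\oplus p}$. This implies $\varphi(D_\alpha^\sharp)\subseteq D_\alpha^\sharp$. The identity $\psi(X^{-1}\varphi(d))=X^{-1}d$ now shows that $\psi$ is surjective on the $\psi$-stable lattice $X^{-1}D_\alpha^\sharp$. This contradicts the maximality of $D_\alpha^\sharp$.

\emph{Step 3: Conclusion.} By (F3), either $M_\alpha^\sharp$ is simple with $r\geq2$, or it is a non-split extension of a simple module with $r=1$ by a line. In both cases its socle $S_\alpha$ is simple, and is its only Jordan--H\"older factor with $r\neq1$.

Let $\alpha$ and $\beta$ be joined by an edge, and take $m_i\in M_\alpha^\sharp$ and $m'_j\in M_\beta^\sharp$ as in Step 2. For $m''$ in the product of the remaining factors, apply Lemma \ref{identities}(ii) to the images of $m_i\otimes m'_j\otimes m''$ in $M$. It shows that $v_\alpha\otimes v_\beta\otimes m''$ maps to zero. So the kernel of $\bigotimes M_\delta^\sharp\to M$ contains
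\[
S_\alpha\otimes S_\beta\otimes\bigotimes_{\delta\neq\alpha,\beta}M_\delta^\sharp .
\]
Every simple subquotient $E'$ of $M$ therefore has $r(E'_\alpha)=1$ or $r(E'_\beta)=1$.
\end{proof}

\subsection{The subrepresentation generated by an $F$-module}

\begin{lem}\label{gl2}
Let $\sigma$ be a representation of $\GL_2(\Qp)$ over $\kappa$. Let $V\subseteq\sigma$ be an absolutely simple admissible $F$-submodule on which the centre acts by a character, and suppose that $r(V)\neq1$. Then $\widetilde V=\bigcup_kF^{-k}V$ is a subrepresentation of $\sigma$. It is a character or supersingular, and $r(\widetilde V)=r(V)$. The action of $\GL_2(\Qp)$ on it is determined by that of the Borel subgroup.
\end{lem}
\begin{proof}
The space $\widetilde V$ is stable under the Borel subgroup. If $r(V)=0$, then $\widetilde V=V$ is a line fixed by the upper unipotent matrices. By smoothness it is also fixed by a nontrivial lower unipotent matrix, hence by $\mathrm{SL}_2(\Qp)$. The claims follow.

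Let $r(V)\geq2$. The subrepresentation generated by $V$ is finitely generated and has a central character. By (F4), after enlarging $\kappa$ it has an absolutely irreducible quotient $\sigma'$. The simple module $V$ embeds in $\sigma'$, and hence so does $\widetilde V$. By (F4) again, $\sigma'$ is supersingular and $r(V)=2$. By (F5), the map $\widetilde V\to\sigma'$ is bijective and its inverse $\sigma'\to\sigma$ is $\GL_2(\Qp)$-equivariant. The last claim also follows from (F5).
\end{proof}

Recall Emerton's ordinary parts \cite{E}. Put $Z_I^+=Z_I\cap T_+$. Then $\Ord_{P_I}(\pi)$ is the $Z_I$-finite part of $\Hom_{Z_I^+}(A[Z_I],\pi^{U_{I,0}})$. It is a smooth representation of $L_I$, on which $B_+\cap L_I$ acts through the Hecke action on $\pi^{U_{I,0}}$. For $\sigma$ admissible and $\pi$ smooth, passing to ordinary parts gives a bijection \cite[Thm.\ 4.4.6]{E}
\begin{equation}\label{adj}
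\Hom_G(\Ind_{P_I^-}^G\sigma,\pi)\cong\Hom_{L_I}(\sigma,\Ord_{P_I}(\pi)).
\end{equation}
We write $\langle M\rangle$ for the $G$-subrepresentation generated by a subset $M\subseteq\pi$.

\begin{pro}\label{gensimple}
Let $\pi$ be a representation of $G$, and let $E\subseteq\pi^H$ be a split submodule with $I=I(E)$ orthogonal. Then $\langle E\rangle\in\cS_A$ and $r(\langle E\rangle)\leq r(E)$.
\end{pro}
\begin{proof}
We may assume that $A=\kappa$. For $\beta\notin I$ we have $E_\beta^\vee=\kappa[[X]]e$ by (F3). The functional $e_\beta\colon fe\mapsto f(0)$ is fixed by $N_{\beta,0}$ and is an eigenvector of $\lambda_\beta(\Zp^\times)$. It is also an eigenvector of $\sum_in_\beta^iF_\beta$ with nonzero eigenvalue, because $\sum_i\psi(n^{-i}f)(0)=f(0)$. Put
\[
V=\bigotimes_{\alpha\in I}E_\alpha\otimes\bigotimes_{\beta\notin I}\kappa e_\beta\subseteq E .
\]

Since $I$ is orthogonal, $U_{I,0}=H\prod_{\beta\in\Delta\setminus I}N_{\beta,0}$. So $V\subseteq\pi^{U_{I,0}}$. The Hecke action on $\pi^{U_{I,0}}$ of $t_\alpha$ is $F_\alpha$ for $\alpha\in I$, and that of $t_\beta$ is $\sum_in_\beta^iF_\beta$ for $\beta\notin I$. Thus $Z_I^+$ acts on $V$ through a character $\zeta\colon Z_I\to\kappa^\times$. The map $v\mapsto(z\mapsto\zeta(z)v)$ embeds $V$ in $\Ord_{P_I}(\pi)$, equivariantly for $B_+\cap L_I$.

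Inside $\Ord_{P_I}(\pi)$ form $\sigma=\bigcup_k(\prod_{\alpha\in I}t_\alpha)^{-k}V$. As a representation of $B\cap L_I$ it is $\bigotimes_{\alpha\in I}\widetilde E_\alpha$, where $\widetilde E_\alpha=\varinjlim_FE_\alpha$. Fix $\alpha\in I$, and let $v\neq0$ lie in the product of the other factors. By Lemma \ref{gl2}, $\widetilde E_\alpha\otimes v$ is stable under $\iota_\alpha(\GL_2(\Qp))$, and the resulting action on $\widetilde E_\alpha$ does not depend on $v$. So $\sigma$ is a split $L_I$-subrepresentation. By \eqref{rank}, $r(\Ind_{P_I^-}^G\sigma)=r(E)$.

Now \eqref{adj} gives a map $\Ind_{P_I^-}^G\sigma\to\pi$. Its image contains $V$, since evaluation at $1\in Z_I$ is a natural map $\Ord_{P_I}(\pi)\to\pi$. As $E$ is simple, $\langle E\rangle=\langle V\rangle$. Hence $\langle E\rangle$ is a subquotient of $\Ind_{P_I^-}^G\sigma$, and we conclude by Theorem \ref{A}(i).
\end{proof}

\begin{thm}\label{gen}
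Let $\pi$ be any smooth representation of $G$, and let $M\subseteq\pi^H$ be divisible. Then $\langle M\rangle$ lies in $\cS_A$ and $\DD(\langle M\rangle)=M^\vee[1/X_\Delta]$.
\end{thm}
\begin{proof}
The map $\DD(\langle M\rangle)\to M^\vee[1/X_\Delta]$ is onto. By (F1) it suffices to prove
\begin{equation}\label{claim}
\langle M\rangle\in\cS_A\quad\text{and}\quad r(\langle M\rangle)\leq r(M).
\end{equation}
Enlarging $\kappa$, we may assume that all simple subquotients of $M$ are split.

Statement \eqref{claim} makes sense for any admissible $M$ of finite length. Let $M_1\subseteq M$ be a submodule, and let $\overline M$ be the image of $M$ in $\pi/\langle M_1\rangle$. Then $\overline M$ is a quotient of $M/M_1$ and generates $\langle M\rangle/\langle M_1\rangle$. So if \eqref{claim} holds for $M_1$ and $\overline M$, then it holds for $M$.

First take $M_1$ simple. Proposition \ref{gensimple} and induction on the length prove \eqref{claim} whenever $I(E')$ is orthogonal for all simple subquotients $E'$. By Proposition \ref{orth}, this covers the minimal nonzero divisible modules. For a general divisible $M\neq0$, take $M_1$ to be such a minimal submodule. Then $\overline M$ is divisible of smaller length, and a second induction finishes the proof.
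\end{proof}

\subsection{Morphisms}

The graph construction below adapts the final step in the proof of \cite[Thm.\ G]{Z}.

\begin{proof}[Proof of Theorem \ref{A}(ii)]
By part (i), $\cK_A$ is a Serre subcategory, and the functor on $\cS_A/\cK_A$ is exact and faithful.

Let $\pi\in\cS_A$, write $\DD(\pi)=M^\vee[1/X_\Delta]$, and let $D'$ be a quotient of it. The image of $M^\vee$ in $D'$ is stable under all $\psi_t$. It is therefore dual to a divisible submodule $M'\subseteq M$. By Theorem \ref{gen}, the subrepresentation $\rho=\langle M'\rangle$ satisfies $\DD(\rho)=D'$ as a quotient of $\DD(\pi)$. The kernel is $\DD(\pi/\rho)$. So the essential image is closed under quotients and subobjects.

Let $\pi,\pi'\in\cS_A$ and $f\colon\DD(\pi')\to\DD(\pi)$. Apply the preceding paragraph to the quotient map
\[
\DD(\pi\oplus\pi')=\DD(\pi)\oplus\DD(\pi')\to\DD(\pi),\qquad(d,d')\mapsto d+f(d').
\]
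We obtain $\rho\subseteq\pi\oplus\pi'$ whose projections $a\colon\rho\to\pi$ and $b\colon\rho\to\pi'$ induce the identity and $f$, respectively. By exactness the kernel and cokernel of $a$ lie in $\cK_A$. So $ba^{-1}$ is a morphism in $\cS_A/\cK_A$, and it induces $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{gen}, every divisible $M\subseteq\pi^H$ lies in $\pi^{\cS}$. Hence $\DD(\pi)=\DD(\pi^{\cS})$, and the formula for morphisms follows from Theorem \ref{A}(ii).

In particular, an irreducible representation not killed by $\DD$ lies in $\cS_A$. The category in the last assertion is therefore a Serre subcategory of $\cS_A$ containing no nonzero object of $\cK_A$. So $\DD$ is exact and faithful on it. It is full because the map $a$ above is then an isomorphism.
\end{proof}

\section{The failure of exactness}\label{s5}

Until the proof of Theorem \ref{C}, let $G=\PGL_3(\Qp)$ and $A=\kappa$. The Levi subgroups of the maximal parabolic subgroups are isomorphic to $\GL_2(\Qp)$.

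By Herzig's classification \cite{Her}, an irreducible admissible $\overline\kappa$-representation of $G$ is of one of the following kinds, where $Q$ and $Q'$ denote the two maximal standard parabolic subgroups in either order:
\begin{enumerate}
\item[(a)] supersingular, equivalently not a subquotient of a proper parabolic induction of an irreducible admissible representation;
\item[(b)] $\Ind_Q^G\rho$ with $\rho$ irreducible admissible;
\item[(c)] a twist of $1$, of $\mathrm{Sp}_Q=(\Ind_Q^G1)/1$, or of $(\Ind_Q^G\mathrm{St})/\mathrm{Sp}_{Q'}$.
\end{enumerate}
Let $\mathsf T_1,\mathsf T_2$ be the spherical Hecke operators of $\mathrm{diag}(p,1,1)$ and $\mathrm{diag}(p,p,1)$. We also use the following consequence of the description of Hecke eigenvalues in \cite{Her}. If such a representation has a spherical eigenvector for which exactly one of the two eigenvalues is zero, then it is of kind (b) with $\rho$ supersingular.

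\subsection{An automorphic eigenfunction}

\begin{lem}\label{auto}
There exist a discrete cocompact subgroup $\Theta\leq G$ and a nonzero function $f\colon\Theta\backslash G/\PGL_3(\Zp)\to\overline\kappa$ that is an eigenfunction of $\mathsf T_1$ and $\mathsf T_2$ with exactly one eigenvalue equal to zero.
\end{lem}
\begin{proof}
Fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Let $K_2\subset\mathbb C$ be an imaginary quadratic field in which $p$ splits, and let $v\mid p$ be the induced place. Let $K_3$ be a totally real cubic field in which $p$ is the product of two primes, of degrees $1$ and $2$. Put $K_6=K_2K_3$. Number the $K_2$-embeddings $j_1,j_2,j_3\colon K_6\to\mathbb C$ so that $j_1$ induces the prime $\mathfrak P_1\mid v$ of degree $1$. The other two induce the prime $\mathfrak P_2\mid v$ of degree $2$.

The norm one torus of $K_6/K_3$ is compact at infinity. A compact open subgroup of its finite adelic points that is maximal at $p$ and small enough elsewhere contains no nontrivial rational point. So this torus has an automorphic character $\eta$, unramified at $p$, with infinity type $j_1/j_3$. The Hecke character $\theta(x)=\eta(x/\overline x)$ of $K_6$ has archimedean components $z/\overline z$, $1$, $\overline z/z$.

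These components are distinct, so the automorphic induction of $\theta$ to $\GL_3$ over $K_2$ is cuspidal \cite[\S14]{JPSS}. It is conjugate self-dual, and its central character is trivial on the ideles of $\mathbb Q$. Its archimedean component is the base change of the trivial representation of the compact group $U(3)$. By Rogawski \cite[\S\S13.3, 14.6]{Rog}, a cuspidal representation with these properties is the base change of an automorphic representation $\Sigma$ of the definite unitary group $\mathbf U$ in three variables for $K_2/\mathbb Q$, with $\Sigma_\infty$ trivial.

The representation $\Sigma_p$ of $\mathbf U(\Qp)=\GL_3(\Qp)$ is unramified. Its Satake parameters are $a,b,-b$, where $a=\theta(\mathfrak P_1)$ and $b^2=\theta(\mathfrak P_2)$. Evaluating $\theta$ on generators of powers of $\mathfrak P_1$ and $\mathfrak P_2$ gives $\mathrm{val}_p(a)=-1$ and $\mathrm{val}_p(b^2)=1$. The eigenvalues of $\mathsf T_1$ and $\mathsf T_2$ are $pa$ and $-pb^2$, so exactly one of them is a unit. (The opposite normalization of the parameters interchanges the two valuations.)

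Choose a form in $\Sigma$ that is spherical at $p$ and has nonzero restriction to $\GL_3(\Qp)$. The central character of $\Sigma$ has finite order. After multiplication by an unramified finite order character of the determinant, the restriction therefore descends to $G$. It is left invariant under a $p$-arithmetic subgroup $\Theta$ of the adjoint group of $\mathbf U$, which is discrete and cocompact in $G$. This function takes finitely many values. Scale it to be integral with a unit value, and reduce it modulo the maximal ideal.
\end{proof}

\subsection{Derived Jacquet modules}

Call an admissible representation of $\GL_2(\Qp)$ \emph{plain} if it has no supersingular subquotient over $\overline\kappa$. Admissible representations of this group are locally of finite length \cite[Thm.\ 2.3.8]{E}. There are no extensions between supersingular and non-supersingular irreducible representations \cite{P2}. So an admissible representation that is not plain has a supersingular subrepresentation after enlarging $\kappa$.

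Let $P=LU$ be a maximal parabolic subgroup of $G$. Let $\mathrm L(U,-)$ be Heyer's left adjoint of derived parabolic induction, and put $J_i=H^{-i}\circ\mathrm L(U,-)$. We need three results.
\begin{enumerate}
\item[(J1)] \cite{Hey1} $J_0$ is the functor of $U$-coinvariants. The $J_i$ form long exact sequences, commute with increasing unions, and preserve admissibility. They vanish on characters for $i\neq0$.
\item[(J2)] (The geometrical lemma \cite[Thm.\ A]{Hey2}.) Let $Q$ be a maximal parabolic subgroup and $\rho$ an admissible representation of its Levi quotient. Then $\mathrm L(U,\Ind_Q^G\rho)$ has a filtration with two graded pieces. One is induced from a Borel subgroup of $L$. The other is a twist of a conjugate of $\rho$, placed in degree $0$ or $-2$.
\item[(J3)] (Second adjointness \cite[Appendix]{HMS}.) Let $\mathcal R$ be the right adjoint of $\Ind_{P^-}^G$ on smooth representations. For admissible $\pi$, the right derived functor $\mathcal R^i(\pi)$ is a twist of $J_{2-i}(\pi)$ by a character.
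\end{enumerate}

Extensions between supersingular and parabolically induced representations of $\GL_3(\Qp)$ occur in the conjectures of \cite{BHHMS}. For $\GL_2$ over unramified extensions of $\Qp$, such extensions were found in the cohomology of Shimura curves in \cite{HW}.

\begin{thm}\label{ext}
For $\kappa$ large enough there are a maximal parabolic subgroup $P=LU$, and absolutely irreducible admissible supersingular representations $\tau$ of $G$ and $\sigma$ of $L$, such that $\Ext^1_G(\Ind_{P^-}^G\sigma,\tau)\neq0$.
\end{thm}
\begin{proof}
\emph{Step 1: For some $P$ there is an admissible $\pi$ such that $J_1(\pi)$ is not plain.} Take $\Theta$ and $f$ as in Lemma \ref{auto}, and enlarge $\kappa$ so that $f$ lies in the admissible representation $\Pi=C^\infty(\Theta\backslash G,\kappa)$. Over $\overline\kappa$, the subrepresentation $\langle f\rangle$ has an irreducible quotient. By the classification, this quotient is $\Ind_P^G\rho$ with $P$ maximal and $\rho$ supersingular. Evaluation at $1$ shows that $J_0(\langle f\rangle)$ is not plain.

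Let $C\leq G$ be a torsion-free compact open subgroup. It acts freely on $\Theta\backslash G$, so $\Pi^\vee$ is free over $\kappa[[C]]$. Hence $u-1$ is surjective on $\Pi$ for $1\neq u\in C\cap U$, and $J_0(\Pi)=0$. Therefore $J_1(\Pi/\langle f\rangle)$ maps onto $J_0(\langle f\rangle)$, and we take $\pi=\Pi/\langle f\rangle$.

\emph{Step 2: We may take $\pi$ irreducible.} By (J1) and Zorn's lemma, there is a subrepresentation $\pi'\subseteq\pi$ that is maximal with $J_1(\pi')$ plain. The quotient $\pi/\pi'$ is nonzero and admissible, so it has an irreducible subrepresentation $\tau$. By maximality and the long exact sequence, $J_1(\tau)$ is not plain. Enlarging $\kappa$ and passing to a summand, we may assume that $\tau$ is absolutely irreducible.

\emph{Step 3: $\tau$ is supersingular.} By (J2), $J_1(\Ind_Q^G\rho)$ is plain for every admissible $\rho$. This excludes kind (b). If $\rho$ is plain, then all the $J_i(\Ind_Q^G\rho)$ are plain, and so are all the $J_i$ of a character. By the long exact sequences, the same holds for the representations of kind (c). So $\tau$ is of kind (a).

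\emph{Step 4: The extension.} We have $\mathcal R(\tau)=0$. Otherwise this admissible representation would have an irreducible subrepresentation $\rho$, and $\tau$ would be a quotient of $\Ind_{P^-}^G\rho$. By (J3), $\mathcal R^1(\tau)$ is not plain. After enlarging $\kappa$, it therefore contains an absolutely irreducible supersingular $\sigma$. The spectral sequence of the adjunction gives
\[
\Ext^1_G(\Ind_{P^-}^G\sigma,\tau)\cong\Hom_L(\sigma,\mathcal R^1(\tau))\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If the Dynkin diagram has no edge, then $\Delta$ is orthogonal. So $\cS_A$ contains all admissible representations of finite length, and Theorem \ref{A}(i) applies.

For $\PGL_3(\Qp)$, take a non-split extension $0\to\tau\to\mathcal E\to Y\to0$ from Theorem \ref{ext}, with $Y=\Ind_{P^-}^G\sigma$. The representation $Y$ is irreducible \cite{Her}, and $r(Y)=2$ by \eqref{rank}. The socle of $\mathcal E$ is $\tau$, which does not lie in $\cS_\kappa$. So $\mathcal E^{\cS}=0$, and $r(\mathcal E)=0$ by Theorem \ref{B}.

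Now let $G$ have a simple edge $I=\{\alpha,\beta\}$. The centre of $L_I$ is a split torus, so $L_I$ maps onto $\PGL_3(\Qp)$. Inflation along this map does not change $r$. By (F2), the surjection
\[
\Ind_{P_I^-}^G\mathcal E\twoheadrightarrow\Ind_{P_I^-}^GY
\]
has source with $r=0$ and target with $r=2$. So $\DD$ does not turn it into an injection. Both representations are admissible of finite length \cite{Abe}. Restriction of scalars gives an example over the original ring $A$.
\end{proof}

The proof of Theorem \ref{ext} uses $\dim U=2$, through the identification of $J_1$ with $\mathcal R^1$. For the maximal parabolic subgroups in types $B_2$ and $G_2$ this dimension is $3$ and $5$, respectively.

\begin{que}
Does $\DD$ also fail to be exact on admissible representations of finite length in types $B_2$ and $G_2$?
\end{que}

\end{document}
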